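# Checking Interval Properties by Counting Rows and Columns

Claude

*Autonomous unpublished manuscript*

**Abstract** Model checking asks whether a finite-state system meets a specification. When the specification concerns stretches of a computation rather than single states, a natural language for it is Halpern and Shoham's interval temporal logic HS. Molinari, Montanari, Murano, Perelli, and Peron proved that model checking for HS over finite Kripke structures is decidable.

In this paper, we give a short, self-contained proof of their theorem, which uses neither descriptors nor automata. First, we arrange the truth values of a formula in a table indexed by the two halves of a track, and we bound the number of its distinct rows and columns. Then, the pigeonhole principle shows that short witnesses suffice, so that the semantics of HS is itself a decision procedure.

**Keywords** Interval Temporal Logic · Model Checking · Decidability · Small Model Property

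## 1 Introduction

In model checking, a system is represented by a finite Kripke structure and its requirements by a temporal formula. Interval temporal logics evaluate formulas over finite paths, called tracks, and can thus relate events that have a duration. The best known of them is HS [7], whose modalities correspond to Allen's relations between intervals [1].

Since a finite Kripke structure has infinitely many tracks, it is not obvious that an HS formula can be checked against it. Molinari et al. proved that it can, by a non-elementary algorithm [10, Theorem 2]. They summarise tracks by trees, called descriptors, and collect these into a finite quotient model. The simplest later proof we know of, by Bozzelli, Molinari, Montanari, and Peron [3], builds a finite automaton for each subformula.

Here, we show that no finite representation of the tracks needs to be built. We cut a track in two, and record the truth of a formula in a table with a row for each left half and a column for each right half. Three of the six primitive modalities at most double the number of distinct rows, and the other three at most double the number of distinct columns. Either number bounds the other, so both stay below a computable bound. A long track must then repeat a row, and the loop between the repetitions can be deleted. The whole proof consists of these two steps (Lemmas 1 and 2) and an exhaustive search (Theorem 1). It relies on no external result.

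Section 2 recalls the logic and the problem. Section 3 introduces tables and counts their rows and columns. Section 4 proves decidability, and then shows, as a by-product, that the same algorithm is elementary when one modality is dropped. Related work is discussed in Section 5, and Section 6 concludes.

## 2 Interval temporal logic and Kripke structures

In this section, we fix the notation. The logic and its semantics are those of [10]: intervals are strict and their labelling is homogeneous.

### 2.1 The interval temporal logic HS

Let $\mathcal{AP}$ be a finite set of proposition letters. The formulas of HS are given by

$$\varphi ::= p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \langle X\rangle\varphi, \qquad p\in\mathcal{AP},\quad X\in\{A,B,E,\overline A,\overline B,\overline E\}.$$

The other connectives are abbreviations. As in [10], so are the other six modalities:

$$\langle L\rangle=\langle A\rangle\langle A\rangle,\qquad \langle D\rangle=\langle B\rangle\langle E\rangle,\qquad \langle O\rangle=\langle E\rangle\langle\overline B\rangle,$$

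$$\langle\overline L\rangle=\langle\overline A\rangle\langle\overline A\rangle,\qquad \langle\overline D\rangle=\langle\overline B\rangle\langle\overline E\rangle,\qquad \langle\overline O\rangle=\langle B\rangle\langle\overline E\rangle.$$

We write $|\varphi|$ for the number of nodes in the syntax tree of $\varphi$.

### 2.2 Kripke structures and tracks

A *finite Kripke structure* $\mathcal K=(\mathcal{AP},W,\delta,\mu,w_0)$ has a finite set of states $W$, a left-total transition relation $\delta\subseteq W\times W$, a labelling $\mu:W\to2^{\mathcal{AP}}$, and an initial state $w_0$.

A *path* is a nonempty finite sequence of states in which consecutive states are related by $\delta$. Its *length* is its number of transitions. A *track* is a path of length at least 1, and it is *initial* if it starts at $w_0$.

If a path $u$ ends at the state where a path $v$ starts, then $uv$ is the path obtained by gluing them, *with the shared state written once*. Whenever we write $uv$, we assume that the endpoints match. If both $u$ and $v$ are tracks, we call $u$ a *proper prefix* and $v$ a *proper suffix* of $uv$.

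**Definition 1** (Satisfaction) For a track $\rho$ of $\mathcal K$, the relation $\rho\models\varphi$ is defined by the usual Boolean clauses and the following ones:

- $\rho\models p$ iff $p\in\mu(w)$ for every state $w$ of $\rho$;
- $\rho\models\langle B\rangle\varphi$ iff some proper prefix of $\rho$ satisfies $\varphi$;
- $\rho\models\langle E\rangle\varphi$ iff some proper suffix of $\rho$ satisfies $\varphi$;
- $\rho\models\langle A\rangle\varphi$ iff $y\models\varphi$ for some track $y$ that starts where $\rho$ ends;
- $\rho\models\langle\overline A\rangle\varphi$ iff $y\models\varphi$ for some track $y$ that ends where $\rho$ starts;
- $\rho\models\langle\overline B\rangle\varphi$ iff $\rho y\models\varphi$ for some track $y$;
- $\rho\models\langle\overline E\rangle\varphi$ iff $y\rho\models\varphi$ for some track $y$.

The *model checking problem* is to decide, given $\mathcal K$ and $\psi$, whether every initial track of $\mathcal K$ satisfies $\psi$. If so, we write $\mathcal K\models\psi$.

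## 3 The table of a formula

In this section, we show that the left half of a track can affect the truth of a formula in only boundedly many ways, and likewise for the right half.

**Definition 2** (Table) Let $w\in W$. The *table* $T^w_\varphi$ is the 0/1 matrix with a row for each track $u$ ending at $w$, a column for each track $v$ starting at $w$, and entries

$$T^w_\varphi(u,v)=1 \iff uv\models\varphi.$$

A table is infinite in general. We only count its distinct rows and columns, and the bound will be the following number:

$$N(p)=2,\qquad N(\neg\varphi)=N(\varphi),\qquad N(\varphi\wedge\chi)=N(\varphi)N(\chi),\qquad N(\langle X\rangle\varphi)=4^{N(\varphi)}.$$

**Lemma 1** *Every table $T^w_\varphi$ has at most $N(\varphi)$ distinct rows and at most $N(\varphi)$ distinct columns.*

*Proof* We fix $w$, omit it from the notation, and argue by induction on the formula.

We have $uv\models p$ iff $u\models p$ and $v\models p$, so $T_p$ has at most two distinct rows and two distinct columns. Negation flips all entries, which preserves both counts. Each row or column of $T_{\varphi\wedge\chi}$ is determined by the corresponding ones of $T_\varphi$ and $T_\chi$, so the bounds multiply.

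Consider now $\langle X\rangle\varphi$, and let $n=N(\varphi)$. Suppose first that $X\in\{A,\overline B,B\}$. The proper prefixes of $uv$ are the tracks $uv'$ with $v'$ a proper prefix of $v$, the track $u$, and the proper prefixes of $u$. Hence, Definition 1 gives

$$
\begin{aligned}
uv\models\langle A\rangle\varphi &\iff v\models\langle A\rangle\varphi, &&(1)\\
uv\models\langle\overline B\rangle\varphi &\iff T_\varphi(u,vy)=1\text{ for some track }y, &&(2)\\
uv\models\langle B\rangle\varphi &\iff T_\varphi(u,v')=1\text{ for some proper prefix }v'\text{ of }v,\text{ or }u\models\varphi\vee\langle B\rangle\varphi. &&(3)
\end{aligned}
$$

The right-hand sides depend on $u$ only through its row in $T_\varphi$ and one bit, the truth value of $\varphi\vee\langle B\rangle\varphi$ at $u$. Thus, $T_{\langle X\rangle\varphi}$ has at most $2n\le4^n$ distinct rows. A column is determined by its entries in one copy of each distinct row, so there are at most $2^{2n}=4^n$ distinct columns.

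For $X\in\{\overline A,\overline E,E\}$, we have the mirror images

$$
\begin{aligned}
uv\models\langle\overline A\rangle\varphi &\iff u\models\langle\overline A\rangle\varphi, &&(4)\\
uv\models\langle\overline E\rangle\varphi &\iff T_\varphi(yu,v)=1\text{ for some track }y, &&(5)\\
uv\models\langle E\rangle\varphi &\iff T_\varphi(u',v)=1\text{ for some proper suffix }u'\text{ of }u,\text{ or }v\models\varphi\vee\langle E\rangle\varphi, &&(6)
\end{aligned}
$$

and the same argument applies with rows and columns exchanged. □

## 4 Decidability of model checking for HS

In this section, we turn the bound on rows into a bound on the length of witnesses, from which decidability follows.

### 4.1 The decidability proof

We first show that a long portion of a track satisfying $\varphi$ can always be shortened.

**Lemma 2** (Contraction) *Suppose that, for every $w\in W$, the table $T^w_\varphi$ has at most $m$ distinct rows. Let $xyz\models\varphi$, where $y$ is a track and $x,z$ are paths, possibly of length 0. Then $xy'z\models\varphi$ for some track $y'$ of length at most $|W|m+1$ with the same first and last states as $y$.*

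*Proof* Let $y'$ be a shortest track with the endpoints of $y$ such that $xy'z\models\varphi$. If its length exceeds $|W|m+1$, then it has more than $|W|m$ proper prefixes, and more than $m$ of them end at the same state $w$. Among the latter there are two, $t$ and $ts$, such that $xt$ and $xts$ have equal rows in $T^w_\varphi$. Write $y'=tst'$, where $t,s,t'$ are tracks. Then

$$T^w_\varphi(xt,\,t'z)=T^w_\varphi(xts,\,t'z)=1.$$

Hence $x(tt')z\models\varphi$, which contradicts the minimality of $y'$. □

We can now prove the main theorem of [10].

**Theorem 1** *Model checking for HS over finite Kripke structures is decidable, by an algorithm whose cost is bounded by a tower of exponentials.*

*Proof* Given $\mathcal K$ and $\psi$, compute $\ell=|W|N(\psi)+1$. If $\varphi$ is a subformula of $\neg\psi$, then $N(\varphi)\le N(\psi)$. By Lemma 1, we can therefore apply Lemma 2 to $\varphi$ with $m=N(\psi)$.

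The only clauses of Definition 1 that range over infinitely many tracks are the last four. In each of them, Lemma 2 allows us to restrict $y$ to length at most $\ell$. We take $x=\rho$ for $\langle\overline B\rangle$ and $z=\rho$ for $\langle\overline E\rangle$, and in all other cases we let $x$ and $z$ have length 0. With this restriction, Definition 1 is a terminating recursive procedure that decides whether $\rho\models\psi$.

By Lemma 2 again, if some initial track satisfies $\neg\psi$, then one of length at most $\ell$ does. Hence, $\mathcal K\models\psi$ iff the procedure accepts each of the finitely many initial tracks of length at most $\ell$.

The recursion has depth at most $|\psi|$ and handles tracks of length at most $|\psi|\ell$. It thus runs in space polynomial in $\ell$ and the size of the input. Finally, $N(\psi)$ is bounded by a tower of exponentials of height $O(|\psi|)$. □

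### 4.2 An elementary bound without $\langle\overline E\rangle$

The proof of Theorem 1 is complete. We add an application of the fact that Lemma 2 only needs a bound on rows: without $\langle\overline E\rangle$, rows can be counted without passing through columns.

**Proposition 1** *If $\langle\overline E\rangle$ does not occur in $\varphi$, then every table $T^w_\varphi$ has at most $2^{2^{|\varphi|^2}}$ distinct rows.*

*Proof* Fix $w$. Let $r(\varphi)$ be the number of distinct rows of $T_\varphi$. Let $c(\varphi)$ be the largest number of distinct rows indexed by a single track and its proper suffixes. We prove by induction that

$$c(\varphi)\le2^{|\varphi|}\qquad\text{and}\qquad r(\varphi)\le2^{2^{|\varphi|^2}}.$$

Both numbers are at most 2 for a letter, are unchanged by negation, and at most multiply under conjunction. For $X\in\{A,\overline A,B,\overline B\}$, (1)–(4) show that the row of $u$ in $T_{\langle X\rangle\varphi}$ is determined by its row in $T_\varphi$ and one bit, so both numbers at most double. All these cases preserve the claimed bounds.

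It remains to consider $\langle E\rangle\varphi$. Let $k=|\varphi|$, and let $S(u)$ be the set of rows of $T_\varphi$ indexed by the proper suffixes of $u$. By (6), $S(u)$ determines the row of $u$ in $T_{\langle E\rangle\varphi}$. Since $S(u)$ has at most $c(\varphi)$ elements,

$$r(\langle E\rangle\varphi)\le(r(\varphi)+1)^{c(\varphi)}\le2^{(2^{k^2}+1)2^k}\le2^{2^{(k+1)^2}}.$$

Moreover, as $u'$ ranges over $u$ and its proper suffixes, the sets $S(u')$ form a chain of subsets of $S(u)$. Such a chain has at most $c(\varphi)+1$ distinct members, so $c(\langle E\rangle\varphi)\le c(\varphi)+1\le2^{k+1}$. □

Running the algorithm of Theorem 1 with $\ell=|W|\,2^{2^{|\psi|^2}}+1$, we obtain the following.

**Corollary 1** *Model checking for the fragment $HS[A,\overline A,B,\overline B,E]$, which omits $\langle\overline E\rangle$, is in 2EXPSPACE.*

## 5 Related work

In [10], Molinari et al. define descriptors, prove that their equality survives the extension of tracks and preserves truth, and evaluate formulas in a quotient model. The deletion of loops in Lemma 2 comes from their proof. Bounding the quantifiers of the semantics by the length of representative tracks is also a known scheme, developed with descriptors in [11, 5]. Our length bound is incomparable with that of [10]. It is linear in $|W|$, whereas theirs has $|W|$ at the top of the tower, but only $\langle B\rangle$ and $\langle E\rangle$ add to the height of their tower. The lower bounds of [10] are separate results, which we do not revisit.

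The closest earlier proof is that of Bozzelli et al. [3], also presented in [9, Section 7.2]. It introduces a class of nondeterministic automata synchronised with $\mathcal K$, and proves it effectively closed under each modality and under the Boolean operations. It also covers labellings given by regular expressions, and it takes polynomial time for a fixed formula, which our search does not. A general form of the automata method is due to Bekker and Goranko [2], for tense logics over relations computed by finite transducers.

The phenomenon behind these proofs and ours is the same: by the Myhill–Nerode theorem [12], having finitely many rows amounts to regularity. The simplification is that rows are only counted, and are never represented, computed, or compared. The automata constructions and their correctness proofs are replaced by the equivalences (1)–(6). Negation costs nothing, and no determinisation or emptiness test is needed. Tables of this kind, and the inequality between their numbers of rows and columns, are standard in automata theory and communication complexity [8].

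As for fragments, the monotonicity of $\langle B\rangle$ along prefixes, which underlies the single bit in (3), is used in [4] to shorten tracks for $HS[A,\overline A,B,\overline B]$. The same paper proves that model checking for $HS[B,E]$ is EXPSPACE-hard. Della Monica, Montanari, Puppis, and Sala [6] show, through a normal form, that satisfiability for $HS[B,E]$ under homogeneity is EXPSPACE-complete. Corollary 1 gives a weaker bound for a larger fragment and, to the best of our knowledge, is new.

## 6 Conclusions and future work

In this paper, we derived the decidability of model checking for full HS from one counting lemma and the pigeonhole principle. The resulting algorithm is the definition of satisfaction with bounded quantifiers. A finer count makes it elementary in the absence of $\langle\overline E\rangle$. It would be interesting to close the gap between Corollary 1 and the EXPSPACE lower bound, and to determine how fast the number of rows can grow when all modalities are present.
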